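\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Gr}{\mathtt{Gr}}
\newcommand{\Sch}[1]{\overline{\Gr}_{\sG}^{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

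\begin{document}
\title[Fixed point subschemes of twisted affine Schubert varieties]
{Fixed point subschemes of twisted affine Schubert varieties and level one Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sG$ be the special parahoric group scheme attached to a standard automorphism of a simply-laced group. We give a short proof of the duality, due to Zhu and to Besson--Hong, between level one Demazure modules and the torus fixed point subschemes of affine Schubert varieties for $\sG$. The equations of the fixed point subscheme are read off from the action of the Heisenberg algebra. The argument does not depend on the type, and it also covers untwisted $E_7$ and $E_8$. As an application, we recover the smooth loci of these Schubert varieties, including those of type $A_{2\ell}^{(2)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

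Let $G$ be a simply-laced almost simple group over $\CC$, adjoint or simply-connected, and let $\sigma$ be a standard automorphism of $G$ preserving a maximal torus $T$ (see Section \ref{sect_auto}; we allow $\sigma=1$). These data define a special parahoric group scheme $\sG$. Its affine Grassmannian $\Gr_\sG$ carries a line bundle $\sL$ of level one, and contains a Schubert variety $\Sch{\lambda}$, with open cell $\Gr_\sG^\lambda$, for each dominant $\lambda$ in the lattice $X_*(T)_\sigma$ of coinvariants. The dual of $H^0(\Sch{\lambda},\sL)$ is a level one Demazure module. In Section \ref{sect_duality} we give a new proof of the following duality theorem.

\begin{theorem}\label{thm_main}
For every standard automorphism $\sigma$ and every dominant $\lambda\in X_*(T)_\sigma$, restriction to the $T^\sigma$-fixed point subscheme
\[
H^0(\Sch{\lambda},\sL)\longrightarrow H^0\big((\Sch{\lambda})^{T^\sigma},\sL\big)
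\]
is an isomorphism.
\end{theorem}

For $\sigma=1$, Zhu \cite{Zh} proved this in types $A$ and $D$ and for many $\lambda$ in type $E$, and he expected it to hold for all $\lambda$. Besson and Hong \cite{BH} completed the case of $E_6$ and proved the theorem for all $\sigma\neq1$. To our knowledge the remaining cases of $E_7$ and $E_8$ are new.

Both papers apply the duality to singularities. In Section \ref{sect_smooth} we do the same, and obtain a short proof of the second theorem of \cite{BH}. In type $A_{2\ell}^{(2)}$, the dominant elements of $X_*(T)_\sigma$ are the partitions with at most $\ell$ parts.

\begin{theorem}\label{thm_smooth}
\mbox{}
\begin{enumerate}
\item Outside type $A_{2\ell}^{(2)}$, the smooth locus of $\Sch{\lambda}$ equals $\Gr_\sG^\lambda$.
\item In type $A_{2\ell}^{(2)}$ the same holds, unless the last nonzero part of $\lambda$ is $1$. In that case the smooth locus is $\Gr_\sG^\lambda\cup\Gr_\sG^\mu$, where $\mu$ is obtained by deleting this part.
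\end{enumerate}
\end{theorem}

For split groups, part (1) is a theorem of Evens--Mirkovi\'c \cite{EM}, reproved by Malkin--Ostrik--Vybornov \cite{MOV}. Haines and Richarz \cite[Conjecture 5.4]{HR} conjectured it for all absolutely special parahoric group schemes. After \cite{BH}, Pappas and Zhou \cite{PZ} gave an elementary proof of that conjecture using tangent spaces. Their theorem contains neither Theorem \ref{thm_main} nor part (2). As in \cite{BH}, the absolutely special group scheme of type $A_{2\ell}^{(2)}$ lies outside our setting.

The earlier proof of Theorem \ref{thm_main} goes by degeneration. Zhu reduces the untwisted statement to fundamental coweights and examines them type by type. The last fundamental coweight of $E_6$ is handled in \cite{BH} one weight space at a time, partly by computer. The twisted statement is then reached through global Schubert varieties, which requires the reducedness of their special fibers and a level one line bundle on a moduli stack of parahoric torsors.

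We use none of these steps, and compute the fixed point subscheme directly. Near a fixed point $e_\mu$, its points are the lines spanned by the vectors $\exp(\xi)v_\mu$, where $v_\mu$ is an extremal vector and $\xi$ lies in the negative half of the Heisenberg algebra. A polynomial $p$ in the positive half acts on such a vector by the scalar $p(\xi)$. Since the Demazure module is stable under the positive half, the linear forms vanishing on it already form an \emph{ideal} of functions of $\xi$. The two sides of Theorem \ref{thm_main} then turn out to be the same sum of quotient rings.

Besides the standard description of $\Gr_\sG$ as a Kac--Moody flag variety, the proof has two classical ingredients, stated in Section \ref{sect_inputs}. The first is that Schubert varieties are cut out of flag varieties by linear equations. This is true in every type and for every ample line bundle, and makes no reference to fixed points. The second is the decomposition of the basic representation into Fock spaces. In \cite{Zh,BH} it is recovered as a corollary of the duality. We use it as an input, and so we include an independent proof in Appendix \ref{sect_app}.

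Several of the ideas have precedents. The identification of distributions on the affine Grassmannian of a torus with Fock spaces is used in \cite{Zh,BH}, and the Heisenberg action enters the $E_6$ computation of \cite{BH}. To first order, the linear equations give Polo's description of tangent spaces \cite{Po}, which Besson, Hong and Yu \cite{BHY1,BHY2} apply to affine Schubert varieties, in \cite{BHY2} together with the Frenkel--Kac construction. Our step is to use these equations to all orders in the Cartan directions. The resulting passage from a space of polynomials closed under differentiation to an ideal is Macaulay's classical theory of inverse systems.

\section{Definitions and classical results}

\subsection{Standard automorphisms and parahoric group schemes}\label{sect_auto}
Fix a pinning of $G$ with maximal torus $T$ and simple roots $\alpha_i$. Let $\fh\subset\fg$ be the Lie algebras of $T\subset G$, and let $(\,,)$ be the invariant form for which coroots have square length $2$. Let $\tau$ be a diagram automorphism, possibly trivial. Following \cite{BH}, the \emph{standard automorphism} attached to $\tau$ is $\sigma=\tau$, with one exception. If $G$ has type $A_{2\ell}$ and $\tau\ne1$, then $\sigma=\tau\circ\mathrm{i}^{\,\mathrm{ad}\,h}$, where $\mathrm{i}=\sqrt{-1}$, $\alpha_\ell(h)=\alpha_{\ell+1}(h)=1$, and the other simple roots vanish on $h\in\fh$. This automorphism has order $4$, and we call this case type $A_{2\ell}^{(2)}$.

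Since $\sigma$ permutes a basis of $X_*(T)$, the group $T^\sigma$ is a torus and $X_*(T)_\sigma$ is torsion-free. We regard $X_*(T)_\sigma$ as a lattice in $(\fh^\sigma)^*$ by means of the form. The sum of the positive coroots is a regular element of $\fg$ lying in $\fh^\sigma$, so
\begin{equation}\label{eq_centralizer}
\fg^{T^\sigma}=\fh .
\end{equation}

Let $m$ be the order of $\sigma$, and let $\sigma$ act on $\cO=\CC[[t]]$ and $\cK=\CC((t))$ by $t\mapsto e^{-2\pi\mathrm{i}/m}t$. Put $\sG=\mathrm{Res}_{\cO/\cO^\sigma}(G_\cO)^\sigma$ and $\Gr_\sG=L\sG/L^+\sG$. Thus $\Gr_\sG(\CC)=G(\cK)^\sigma/G(\cO)^\sigma$, with base point $e_0$.

\subsection{Schubert varieties}\label{sect_schubert}
For $\mu\in X_*(T)_\sigma$ choose a lift $\tilde\mu\in X_*(T)$, and set
\[
N\mu=\sum_{k=0}^{m-1}\sigma^k(\tilde\mu),\qquad
n^\mu=\prod_{k=0}^{m-1}\sigma^k(t^{\tilde\mu})\in T\cdot t^{N\mu},\qquad
e_\mu=n^\mu e_0 .
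\]
Each Iwahori orbit in $\Gr_\sG$ contains exactly one $e_\mu$, and is an affine space on which $T^\sigma$ acts linearly with nonzero weights. Hence the $e_\mu$ are the only $T^\sigma$-fixed $\CC$-points.

We call $\lambda$ dominant if $N\lambda$ is dominant. The cells $\Gr_\sG^\lambda=G(\cO)^\sigma e_\lambda$, for $\lambda$ dominant, partition $\Gr_\sG$, and $\Sch{\lambda}$ is the reduced closure of $\Gr_\sG^\lambda$. Its dimension is $2\langle\lambda,\rho\rangle$, where $2\rho$ is the sum of the positive roots of $G$. Put
\[
\Pi(\lambda)=\{\mu\in X_*(T)_\sigma\mid e_\mu\in\Sch{\lambda}\}.
\]
The distinct images $\gamma_j\in X_*(T)_\sigma$ of the simple coroots form a base of a root system, and $\Pi(\lambda)$ is the set of weights of the irreducible representation of highest weight $\lambda$ for this root system; see \cite[Proposition 2.8, Corollary 2.10]{Ri}. Outside type $A_{2\ell}^{(2)}$, the $\gamma_j$ are the simple roots of $\fg^\sigma$.

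\subsection{The level one embedding and Demazure modules}
Let $\hat\fg=\fg[t,t^{-1}]^\sigma\oplus\CC K$, with $K$ central and
\[
[xt^a,yt^b]=[x,y]t^{a+b}+\tfrac am\,\delta_{a,-b}\,(x,y)K .
\]
This is an affine Lie algebra with canonical central element $K$ \cite[Chapter 8]{Ka2}. Its basic representation $\sH$ is the irreducible integrable module on which $K=1$ and which is generated by a vector $v_0$ killed by $\fg[t]^\sigma$. The neutral component of $\Gr_\sG$ is the corresponding Kac--Moody flag variety \cite[\S9]{PR}. In particular it is, as an ind-scheme, the union of its Schubert varieties. It embeds in the space $\PP(\sH)$ of lines in $\sH$, equivariantly for the loop group of the simply-connected cover, so that $e_0=\CC v_0$ and $\sL=\cO(1)$.

The two halves of the Heisenberg algebra are the abelian subalgebras
\[
\fs_+=(t\fh[t])^\sigma,\qquad \fs_-=(t^{-1}\fh[t^{-1}])^\sigma .
\]
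Conjugation by $n^\mu$ lifts to an automorphism of $\hat\fg$ which fixes $K$ and $\fs_\pm$ pointwise and sends $h\in\fh^\sigma$ to $h+\mu(h)K$. So the line $e_\mu$ is spanned by an extremal vector $v_\mu$, which has $\fh^\sigma$-weight $-\mu$ and is killed by $\fs_+$.

Any other component is carried to the neutral one by some $n^{-\kappa}$. We embed it in $\PP(\sH)$ by this translation, and twist the action of $\hat\fg$ on $\sH$ by the corresponding automorphism. Then again $\sL=\cO(1)$, and $v_\mu$ has weight $-\mu$. The twist does not change the action of $\fs_\pm$. As all Iwahori subgroups are conjugate, a Schubert variety of this component becomes a translate of a Kac--Moody Schubert variety. The results quoted below therefore apply to every component.

From now on we fix $\lambda$, write $X=\Sch{\lambda}$, and let $\Gr\subset\PP(\sH)$ be the component containing $X$. The linear span of $X$ is the finite-dimensional Demazure module
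\[
D=U(\fg[t]^\sigma)\,v_\lambda\subset\sH .
\]
By \cite[Theorem 8.2.2]{Ku}, restriction of linear forms is an isomorphism
\begin{equation}\label{eq_BW}
D^*\simeq H^0(X,\sL).
\end{equation}

\subsection{Linear equations and Fock spaces}\label{sect_inputs}
The first result is due to Ramanathan \cite{Ra} in finite type. For the Kac--Moody case, which builds on work of Mathieu, see \cite[\S4]{HLR}.

\begin{theorem}\label{thm_linear}
Let $Y\subset Y'$ be Schubert varieties in a partial flag variety of an affine Kac--Moody group, and let $L$ be an ample line bundle on the flag variety. Then $Y$ is the scheme of common zeros of those sections in $H^0(Y',L)$ which vanish on $Y$.
\end{theorem}

Take $Y=X$, let $Y'$ exhaust $\Gr$, and use \eqref{eq_BW} for $Y'$. We get an equality of schemes
\begin{equation}\label{eq_linear}
X=\Gr\cap\PP(D).
\end{equation}

The second result goes back to Kac \cite{Ka1} and underlies the Frenkel--Kac construction \cite{FK}. See \cite[Lemma 12.6, Proposition 12.13]{Ka2}, or Appendix \ref{sect_app}.

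\begin{theorem}\label{thm_Fock}
We have $\sH=\bigoplus_{e_\mu\in\Gr}\sH_\mu$, where $\sH_\mu=\Sym(\fs_-)\,v_\mu$ is the Fock space generated by $v_\mu$.
\end{theorem}

Thus $\sH_\mu$ is the $\fh^\sigma$-weight space of weight $-\mu$. Since $D$ is stable under $\fh^\sigma\oplus\fs_+$, it is the direct sum of the spaces $D_\mu=D\cap\sH_\mu$, and each $D_\mu$ is stable under $\fs_+$.

\section{Proof of the duality theorem}\label{sect_duality}

The scheme $X^{T^\sigma}$ is finite. Write $X^{T^\sigma}=\bigsqcup_\mu Z_\mu$, where $Z_\mu$ is the part supported at $e_\mu$; it is empty if $e_\mu\notin X$. We determine $Z_\mu$ through its points with values in a finite-dimensional local $\CC$-algebra $A$, with maximal ideal $\fm$.

\subsection{Fixed points in the affine Grassmannian}
The next lemma is the infinitesimal form of the known identification of $(\Gr_\sG)^{T^\sigma}$ with the affine Grassmannian of a torus \cite{Zh,HR2,BH}.

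\begin{lemma}\label{lem_fixed}
The map $\xi\mapsto\exp(\xi)e_\mu$ is a bijection from $\fs_-\otimes\fm$ onto the set of $T^\sigma$-fixed $A$-points of $\Gr_\sG$ supported at $e_\mu$.
\end{lemma}

\begin{proof}
Since $n^\mu$ commutes with $T^\sigma$ and $\fs_-$, we may assume $\mu=0$. The $A$-points supported at $e_0$ form the quotient $\exp(\fg(\cK)^\sigma\otimes\fm)/\exp(\fg(\cO)^\sigma\otimes\fm)$. Now $\fg(\cK)^\sigma$ is the direct sum of the subalgebras $(t^{-1}\fg[t^{-1}])^\sigma$ and $\fg(\cO)^\sigma$, and $\fm$ is nilpotent. So each such point is $\exp(\xi)e_0$ for a unique $\xi\in(t^{-1}\fg[t^{-1}])^\sigma\otimes\fm$. The torus acts on $\xi$ by the adjoint action. By \eqref{eq_centralizer}, it fixes $\xi$ exactly when $\xi\in\fs_-\otimes\fm$.
\end{proof}

\subsection{Equations of the fixed point subscheme}
For $a\in\fs_+$ and $\xi\in\fs_-$ write $[a,\xi]=a(\xi)K$. This pairs the part of $\fs_+$ of degree $k$ in $t$ perfectly with the part of $\fs_-$ of degree $-k$. Hence
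\[
P=\Sym(\fs_+)
\]
is a ring of polynomial functions on $\fs_-$. It also acts on $\sH_\mu\simeq\Sym(\fs_-)$, by differential operators with constant coefficients. Let $\phi_\mu\in\sH_\mu^*$ be the constant term, that is, the coefficient of $v_\mu$. The pairing
\[
P\times\sH_\mu\to\CC,\qquad \langle p,v\rangle=\phi_\mu(p\,v)
\]
is nondegenerate, as one sees on monomials in dual bases of $\fs_\pm$.

Let $\xi\in\fs_-\otimes\fm$. Then $a\exp(\xi)v_\mu=a(\xi)\exp(\xi)v_\mu$ for $a\in\fs_+$, and $\exp(\xi)v_\mu$ has constant term $1$. Therefore
\begin{equation}\label{eq_key}
\langle p,\exp(\xi)v_\mu\rangle=p(\xi)\qquad\text{for all }p\in P.
\end{equation}

Put $I_\mu=\{p\in P\mid\langle p,D_\mu\rangle=0\}$. As $D_\mu$ is finite-dimensional, it is in turn the orthogonal of $I_\mu$, and the pairing identifies
\begin{equation}\label{eq_dual}
D_\mu^*=P/I_\mu .
\end{equation}

\begin{proposition}\label{prop_ideal}
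The subspace $I_\mu$ is an ideal of $P$. In the coordinate $\xi$ of Lemma \ref{lem_fixed}, we have $Z_\mu=\Spec P/I_\mu$.
\end{proposition}

\begin{proof}
For $p\in I_\mu$ and $q\in P$ we have $\langle pq,D_\mu\rangle=\langle p,qD_\mu\rangle=0$, because $qD_\mu\subset D_\mu$. So $I_\mu$ is an ideal.

For $\xi\in\fs_-\otimes\fm$, the point $\exp(\xi)e_\mu$ is the line spanned by $\exp(\xi)v_\mu\in\sH_\mu\otimes A$. By \eqref{eq_linear} and then \eqref{eq_key},
\[
\exp(\xi)e_\mu\in X(A)
\iff \exp(\xi)v_\mu\in D_\mu\otimes A
\iff p(\xi)=0\ \text{ for all }p\in I_\mu .
\]
By Lemma \ref{lem_fixed}, the solutions $\xi$ are the $A$-points of $Z_\mu$.

Since $D_\mu$ is finite-dimensional, $I_\mu$ contains all homogeneous elements of large degree in $t$. So $P/I_\mu$ is finite-dimensional, and any homomorphism $P/I_\mu\to A$ sends $\fs_+$ into $\fm$ and vanishes in large degrees. Such a homomorphism is evaluation at a unique $\xi\in\fs_-\otimes\fm$. Thus the finite schemes $Z_\mu$ and $\Spec P/I_\mu$ have the same $A$-points, functorially in $A$.
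\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Extend linear forms on $D_\mu$ by zero on the other weight spaces. By \eqref{eq_BW} and \eqref{eq_dual},
\[
H^0(X,\sL)=\bigoplus_\mu D_\mu^*=\bigoplus_\mu P/I_\mu .
\]
The section $\phi_\mu$ takes the value $1$ on $\exp(\xi)v_\mu$, so it trivializes $\sL$ on $Z_\mu$. By Proposition \ref{prop_ideal},
\[
H^0(X^{T^\sigma},\sL)=\bigoplus_\mu (P/I_\mu)\,\phi_\mu .
\]
The form $\langle p,\cdot\,\rangle\in D_\mu^*$ vanishes on $Z_\nu\subset\PP(D_\nu)$ for $\nu\neq\mu$. By \eqref{eq_key}, it restricts to $p\,\phi_\mu$ on $Z_\mu$. Hence the restriction map is the direct sum of the identity maps of the spaces $P/I_\mu$.
\end{proof}

\begin{remark}
The proof uses the stability of $D$ only under $\fh[t]^\sigma$. It therefore applies without change to the closure of any Iwahori orbit in $\Gr_\sG$.
\end{remark}

\section{Application: the smooth locus}\label{sect_smooth}

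The smooth locus of $X$ is a union of cells, so it suffices to examine $e_\mu$ for dominant $\mu\in\Pi(\lambda)$ with $\mu\ne\lambda$. In an irreducible representation, only highest weight vectors are killed by all simple raising operators. Hence, for every such $\mu$,
\begin{equation}\label{eq_raise}
\mu+\gamma_j\in\Pi(\lambda)\quad\text{for some }j.
\end{equation}

\subsection{A criterion for singularity}
As in \cite{Zh,BH}, we detect singular points by weight multiplicities of $D$.

\begin{lemma}\label{lem_sing}
Let $(E,H,F)$ be the $\mathfrak{sl}_2$-triple of a real root of $\hat\fg$, with $E\in\fg[t]^\sigma$ of $\fh^\sigma$-weight $\gamma$. Suppose that $\mu,\mu+\gamma\in\Pi(\lambda)$ and that the eigenvalue of $H$ on $v_\mu$ is at most $0$. Then $X$ is singular at $e_\mu$. The condition on $H$ holds whenever $\mu$ is dominant and $E$ is a positive root vector of $\fg^\sigma$.
\end{lemma}

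\begin{proof}
Since $v_\mu$ is extremal, $Fv_\mu=0$. Since $H\in\fh^\sigma\oplus\CC K$, its eigenvalue on $v_{\mu+\gamma}$ is at most $-2$, and so $FEv_{\mu+\gamma}\ne0$ by integrability. Thus $v_\mu$ and $Ev_{\mu+\gamma}$ are linearly independent vectors of $D_\mu$. By \eqref{eq_dual} and Proposition \ref{prop_ideal}, $Z_\mu$ is not reduced. But the fixed point subscheme of a torus acting on a smooth variety is smooth \cite{Iv}, so $e_\mu$ is not in the smooth locus. In the last assertion $H$ is a positive coroot of $\fg^\sigma$, and its eigenvalue is $-\mu(H)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}(1)]
Every $\gamma_j$ is a positive root of $\fg^\sigma$. Apply \eqref{eq_raise} and Lemma \ref{lem_sing}.
\end{proof}

\subsection{The case of \texorpdfstring{$A_{2\ell}^{(2)}$}{A(2l,2)}}
Here both isogeny types have the same affine Grassmannian, and we take $G=\mathrm{SL}_{2\ell+1}$. Then $\fh^\sigma$ consists of the matrices $\diag(a_1,\dots,a_\ell,0,-a_\ell,\dots,-a_1)$. Let $\varepsilon_j$ be the coordinate $a_j$. We record the explicit form of our data.

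\begin{enumerate}
\item[(a)] We have $X_*(T)_\sigma=\bigoplus_j\ZZ\varepsilon_j$, with $\gamma_j=\varepsilon_j-\varepsilon_{j+1}$ for $j<\ell$ and $\gamma_\ell=\varepsilon_\ell$. An element $\mu=\sum\mu_j\varepsilon_j$ is dominant when $\mu_1\ge\dots\ge\mu_\ell\ge0$, and
\[
t^{N\mu}=\diag(t^{2\mu_1},\dots,t^{2\mu_\ell},1,t^{-2\mu_\ell},\dots,t^{-2\mu_1}).
\]
\item[(b)] The positive roots of $\fg^\sigma=\mathfrak{sp}_{2\ell}$ are the $2\varepsilon_j$ and the $\varepsilon_j\pm\varepsilon_k$ with $j<k$.
\item[(c)] The $(-1)$-eigenspace of $\sigma^2$ is spanned by the off-diagonal matrix units in the middle row and column, and $\sigma$ exchanges the two root spaces of each weight $\pm\varepsilon_j$. So for $k=\pm1$, the part of $\hat\fg$ of degree $k$ has a basis of vectors $x_{\pm j}(k)$ of weights $\pm\varepsilon_j$, where
\[
x_j(k)=(E_{j,\ell+1}+b\,E_{\ell+1,2\ell+2-j})\,t^k\quad\text{for some }b\neq0 .
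\]
The coroot belonging to $x_j(1)$ is $K+2(E_{jj}-E_{2\ell+2-j,2\ell+2-j})$. It acts on $v_\mu$ by $1-2\mu_j$.
\item[(d)] Grade $\sH$ by $\deg v_0=0$ and $\deg t=1$. By the formula for translations \cite[\S6.5]{Ka2}, the degree of $v_\mu$ is $-(N\mu,N\mu)/2m=-\sum_j\mu_j^2$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_smooth}(2)]
Let $\mu\in\Pi(\lambda)$ be dominant, $\mu\ne\lambda$. We must show that $e_\mu$ is a smooth point if and only if
\begin{equation}\label{eq_exception}
\mu_\ell=0\quad\text{and}\quad\lambda=\mu+\varepsilon_i,\ \text{ where $i$ is the least index with }\mu_i=0 .
\end{equation}

Step 1. Suppose that $e_\mu$ is smooth, and take $j$ as in \eqref{eq_raise}. By Lemma \ref{lem_sing} and (b), $j=\ell$. By the same lemma with $E=x_\ell(1)$ and (c), $\mu_\ell=0$. Let $i$ be the least index with $\mu_i=0$. Then $\nu=\mu+\varepsilon_i$ is dominant, and it lies in $\Pi(\lambda)$ because it is a permutation of $\mu+\varepsilon_\ell$. The closure of $\Gr_\sG^\nu$ contains $e_\mu$, so $e_\nu$ is smooth as well.

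If $\nu\ne\lambda$, the same reasoning applied to $\nu$ gives $\nu_\ell=0$ and $\nu+\varepsilon_\ell\in\Pi(\lambda)$. Thus $i<\ell$ and $\mu+(\varepsilon_i+\varepsilon_\ell)\in\Pi(\lambda)$, which contradicts Lemma \ref{lem_sing} and (b). Hence \eqref{eq_exception} holds.

Step 2. Conversely, assume \eqref{eq_exception}. Since $\varepsilon_i=\gamma_i+\dots+\gamma_\ell$, the cell $\Gr_\sG^\mu$ has codimension $2(\ell-i+1)$ in $X$. The space $T_{e_\mu}\Gr$ is the quotient of $\fg[t,t^{-1}]^\sigma$ by $\mathrm{Ad}(n^\mu)\,\fg[t]^\sigma$. It is graded by degree and $\fh^\sigma$-weight, and $T_{e_\mu}X$ is a graded subspace because $X$ is stable under loop rotation and $T^\sigma$. The part of nonnegative degree is $T_{e_\mu}\Gr_\sG^\mu$. So it suffices to show that the part of $T_{e_\mu}X$ of negative degree lies in the span of the $2(\ell-i+1)$ vectors $x_{\pm j}(-1)$ with $j\ge i$.

Suppose that $y$, of degree $-k<0$, represents a nonzero tangent vector to $X\subset\PP(D)$. Then $yv_\mu$ is a nonzero vector of $D$, of degree $\deg v_\mu-k$. All degrees in $D$ are at least $\deg v_\lambda$, which equals $\deg v_\mu-1$ by (d). Hence $k=1$.

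It remains to discard $x_{\pm j}(-1)$ for $j<i$. As $\mu_j\geq1$, we have $x_{-j}(-1)\in\mathrm{Ad}(n^\mu)\,\fg[t]^\sigma$, so this tangent vector is zero. For $x_j(-1)$ we use a pole condition of Finkelberg--Mirkovi\'c type, as in \cite{BHY1}. Put
\[
d=2(\lambda_1+\dots+\lambda_j)=2(\mu_1+\dots+\mu_j).
\]
The condition that $\wedge^jg$ have a pole of order at most $d$ defines a closed $G(\cO)^\sigma$-stable subscheme of $\Gr$. It contains $e_\lambda$, hence the reduced orbit closure $X$. Let $w$ be the wedge of the last $j$ standard basis vectors of $\CC^{2\ell+1}$. Over $\CC[z]/(z^2)$ we have
\[
\big(1+z\,x_j(-1)\big)\,n^\mu w=c\,t^{-d}\big(w+z\,x_j(-1)w\big),\qquad c\in\CC^\times .
\]
By (c), $x_j(-1)w$ is $t^{-1}$ times a nonzero vector. The pole has order $d+1$, so $x_j(-1)$ is not tangent to $X$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm_Fock}}\label{sect_app}

We reduce this classical theorem to rank one, where it becomes a well-known case of Jacobi's triple product identity. It suffices to treat the neutral component. Put $\sH'=\bigoplus_\mu\Sym(\fs_-)v_\mu\subset\sH$. We must show that $\sH'=\sH$.

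\subsection{Rank one}
Let $\hat\fg$ have type $A_1^{(1)}$, respectively $A_2^{(2)}$, and give $\sH$ the principal grading. By the principal specialization of the Weyl--Kac formula \cite[Proposition 10.10]{Ka2}, its graded dimension is
\[
\prod_{n\text{ odd}}\frac1{1-q^n}=\prod_{n\ge1}(1+q^n),
\qquad\text{respectively}\qquad
\prod_{n\equiv\pm1\,(6)}\frac1{1-q^n}=\prod_{3\nmid n}(1+q^n).
\]
The extremal vectors have degrees $2k^2+k$, respectively $(3k^2+k)/2$, for $k\in\ZZ$. The space $\fs_-$ has one basis vector in each degree $2n$, respectively $3n$, for $n\geq1$. So the graded dimension of $\sH'$ is
\[
\frac{\sum_{k}q^{2k^2+k}}{\prod_{n}(1-q^{2n})},
\qquad\text{respectively}\qquad
\frac{\sum_{k}q^{(3k^2+k)/2}}{\prod_{n}(1-q^{3n})}.
\]
By the triple product identity, the numerator is $\prod_{n\ge1}(1-q^{rn})(1+q^{rn-1})(1+q^{rn-r+1})$ with $r=4$, respectively $r=3$. The graded dimensions therefore agree, and $\sH'=\sH$.

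\subsection{Reduction to rank one}
As $\sH$ is irreducible, it is enough to show that $\sH'$ is stable under $\hat\fg$. The operators $n^\mu$ preserve $\sH'$, and
\[
\hat\fg\,\Sym(\fs_-)v_\mu\subset\Sym(\fs_-)\,\hat\fg\,v_\mu=\Sym(\fs_-)\,n^\mu\,\hat\fg\,v_0 .
\]
So we need only check that $\hat\fg\,v_0\subset\sH'$.

For a root $\alpha$ of $\fg$, let $\fl\subset\fg$ be generated by the root spaces of the roots $\pm\sigma^k\alpha$, and put $\hat\fl=\fl[t,t^{-1}]^\sigma\oplus\CC K$. These subalgebras span $\hat\fg$, and they are of two kinds. If the type is $A_{2\ell}^{(2)}$ and $\alpha$ restricts to some $\pm\varepsilon_j$, then $\fl=\mathfrak{sl}_3$ with a standard automorphism of order $4$, and $\hat\fl$ has type $A_2^{(2)}$. Otherwise the orbit of $\alpha$ consists of $s$ orthogonal roots, $\sigma^s$ is trivial on $\fl=\mathfrak{sl}_2^{\oplus s}$, and $\hat\fl$ is the algebra $A_1^{(1)}$ in the variable $t^{m/s}$.

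In both cases $K$ is the canonical central element of $\hat\fl$. Hence the integrable highest weight module $U(\hat\fl)v_0$ is the basic representation of $\hat\fl$. Its extremal vectors are among the $v_\mu$, and the negative half of its Heisenberg algebra lies in $\fs_-$. By the rank one case, $U(\hat\fl)v_0\subset\sH'$. \qed

\begin{thebibliography}{BHY2}

\bibitem[BH]{BH} M.~Besson and J.~Hong, \emph{Smooth locus of twisted affine Schubert varieties and twisted affine Demazure modules}, with an appendix by T.~Scrimshaw, arXiv:2010.11357.

\bibitem[BHY1]{BHY1} M.~Besson, J.~Hong and H.~Yu, \emph{Tangent spaces of spherical Schubert varieties and counterexamples to the reducedness conjecture}, arXiv:2603.17273.

\bibitem[BHY2]{BHY2} M.~Besson, J.~Hong and H.~Yu, \emph{Nonreduced Finkelberg-Mirkovi\'c Schubert schemes}, arXiv:2611.27130.

\bibitem[EM]{EM} S.~Evens and I.~Mirkovi\'c, \emph{Characteristic cycles for the loop Grassmannian and nilpotent orbits}, Duke Math. J. \textbf{97} (1999).

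\bibitem[FK]{FK} I.~Frenkel and V.~Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. \textbf{62} (1980).

\bibitem[HLR]{HLR} T.~Haines, J.~Louren\c{c}o and T.~Richarz, \emph{On the normality of Schubert varieties: remaining cases in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024); arXiv:1806.11001.

\bibitem[HR]{HR} T.~Haines and T.~Richarz, \emph{Smoothness of Schubert varieties in twisted affine Grassmannians}, Duke Math. J. \textbf{169} (2020).

\bibitem[HR2]{HR2} T.~Haines and T.~Richarz, \emph{The test function conjecture for parahoric local models}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[Iv]{Iv} B.~Iversen, \emph{A fixed point formula for action of tori on algebraic varieties}, Invent. Math. \textbf{16} (1972).

\bibitem[Ka1]{Ka1} V.~Kac, \emph{Infinite-dimensional algebras, Dedekind's $\eta$-function, classical M\"obius function and the very strange formula}, Adv. Math. \textbf{30} (1978).

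\bibitem[Ka2]{Ka2} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Progress in Mathematics \textbf{204}, Birkh\"auser, 2002.

\bibitem[MOV]{MOV} A.~Malkin, V.~Ostrik and M.~Vybornov, \emph{The minimal degeneration singularities in the affine Grassmannians}, Duke Math. J. \textbf{126} (2005).

\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008).

\bibitem[PZ]{PZ} G.~Pappas and R.~Zhou, \emph{On the smooth locus of affine Schubert varieties}, arXiv:2312.14827.

\bibitem[Po]{Po} P.~Polo, \emph{On Zariski tangent spaces of Schubert varieties, and a proof of a conjecture of Deodhar}, Indag. Math. \textbf{5} (1994).

\bibitem[Ra]{Ra} A.~Ramanathan, \emph{Equations defining Schubert varieties and Frobenius splitting of diagonals}, Publ. Math. IH\'ES \textbf{65} (1987).

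\bibitem[Ri]{Ri} T.~Richarz, \emph{Schubert varieties in twisted affine flag varieties and local models}, J. Algebra \textbf{375} (2013).

\bibitem[Zh]{Zh} X.~Zhu, \emph{Affine Demazure modules and $T$-fixed point subschemes in the affine Grassmannian}, Adv. Math. \textbf{221} (2009); arXiv:0710.5247.

\end{thebibliography}
\end{document}
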